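\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\sign}{sign}

\title{An arbitrary-order exact differentiator with predefined convergence time bound for signals with arbitrary growth bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact differentiators with a predefined Upper Bound on the Settling Time (UBST) are known for signals whose $(n+1)$-th derivative is bounded by a constant, or by a function $L(t)$ with bounded logarithmic derivative. In the second case they use a gain that is singular at the predefined time. We remove both the restriction on the growth of $L$ and the singularity. For every order $n$, every $q>1$ and every locally $q$-integrable $L$, we construct a differentiator with $n+1$ states that is exact after a predefined time from all initial conditions, and we bound its error under noise of arbitrary unknown amplitude. If $L$ is nondecreasing, the error is within a constant factor, independent of $L$, of the least worst-case error of any causal estimator. This holds for every derivative, every noise amplitude and every time after the UBST. For general $L$, the same bound holds with $L$ replaced by its local $L^q$ maximal function. The range $q>1$ is sharp: no differentiator of this structure satisfies the bound with $q=1$, even for a certain $L$ with bounded logarithmic derivative.
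\end{abstract}

\noindent\textbf{Keywords:} fixed-time stability, predefined time, online differentiators, worst-case accuracy.

\section{Introduction}

An exact differentiator recovers the first $n$ derivatives of a signal in finite time, given a bound $L$ on the derivative of order $n+1$ \cite{Lev03}. When the estimates feed a controller, one also wants to choose in advance an Upper Bound on the Settling Time (UBST) valid for all initial errors, and to know how much accuracy is lost to measurement noise.

For constant $L$, much is known. Fixed-time differentiators were given in \cite{CMF11,AMF13}, and designs with a predefined UBST in \cite{See21,Mor22,Ald22}. Their corrections are superlinear, which can spoil the accuracy under large noise \cite[Section 3.3]{SH23}. The best possible accuracy of an exact differentiator was found by Seeber and Haimovich, for $n=1$ in \cite{SH23} and recently for all $n$ in \cite{SH26}. Their optimal differentiators are operators acting on the past of the measurement.

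Less is known when $L$ depends on time. The differentiator of \cite{LL12} converges locally, and those of \cite{LL18,Mor18} converge globally if the logarithmic derivative of $L$ is bounded. The closest work to ours is by G\'omez-Guti\'errez, Aldana-L\'opez, Seeber, Angulo and Fridman \cite{GG23}, who obtain a predefined UBST $T_c$ under that same hypothesis. As in \cite{HK19}, their gain tends to infinity as $t\to T_c$, so that arbitrarily small noise can cause arbitrarily large errors \cite{Ald23}. If the gain is switched off earlier, the bound $T_c$ is guaranteed only for a compact set of initial errors. The hypothesis on $L$ also excludes every signal that grows faster than an exponential.

Here we keep the structure used in \cite{GG23}, a chain of $n+1$ integrators with output injection, and change the correction functions. Theorem~\ref{th:main} gives a global predefined UBST for every $L$ that is locally $q$-integrable for some $q>1$. The corrections are locally bounded whenever $L$ is. The theorem also bounds the error for all noise amplitudes, and this bound is optimal up to a constant factor for every nondecreasing $L$. One would like such optimality for \emph{every} $L$. Theorem~\ref{th:no} shows that it is unattainable with this structure.

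Section~\ref{sec:prob} states the problem and a lower bound for the error. Section~\ref{sec:main} contains the design and the main result. Section~\ref{sec:lim} treats the limits of the accuracy, Section~\ref{sec:ex} gives examples and comparisons, and Section~\ref{sec:con} concludes. All proofs are in the Appendix.

\medskip\noindent\textbf{Notation:}
$\R_+=[0,\infty)$. Vectors in $\R^{n+1}$ are indexed by $0,\dots,n$. The shift matrix $\mathcal U$ acts by $\mathcal Uz=[z_1,\dots,z_n,0]^T$, and $\mathcal B=[0,\dots,0,1]^T$. For a given exponent $q$, we write $\|L\|_{[s,t]}=(\int_s^tL^q)^{1/q}$ and $a=n+1-1/q$. Except in Theorem~\ref{th:no} and its proof, $C$ denotes a constant that depends only on $n$ and $q$ and may change from line to line.

\section{Problem statement and preliminaries}\label{sec:prob}

\subsection{Problem statement}

Let $n\ge1$, and let $L:\R_+\to\R_+$ be locally integrable. We set $L(t)=0$ for $t<0$. The class $\Y_L$ consists of all $y_0:\R_+\to\R$ such that $y_0^{(n)}$ is locally absolutely continuous and $|y_0^{(n+1)}(t)|\le L(t)$ almost everywhere. In \cite{GG23,LL18} it is assumed in addition that $L$ is positive and locally absolutely continuous, with
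\begin{equation}\label{eq:M}
|\dot L(t)|\le ML(t)\quad\text{almost everywhere,}
\end{equation}
for a known $M\ge0$. We assume this only where stated.

The measurement is $y=y_0+\eta$, where $\eta$ is measurable and $|\eta(t)|\le N$ for all $t$. The amplitude $N$ is unknown. We consider differentiators of the form
\begin{equation}\label{eq:diff}
\dot z=-\mathcal H(z_0-y,t;T_c)+\mathcal Uz,\qquad z\in\R^{n+1},
\end{equation}
with solutions in Filippov's sense \cite{Fil88}. The errors $e_i=z_i-y_0^{(i)}$ obey
\begin{equation}\label{eq:err}
\dot e=-\mathcal H(e_0-\eta,t;T_c)+\mathcal Ue-\mathcal By_0^{(n+1)}.
\end{equation}
The origin of \eqref{eq:err} is \emph{fixed-time stable with UBST $T_c$} if, for $\eta=0$, it is Lyapunov stable and every solution vanishes for $t\ge T_c$, whatever $e(0)$ and $y_0\in\Y_L$.

\begin{problem}\label{prob}
Given $L$ and $T_c>0$, find $\mathcal H$ such that the origin of \eqref{eq:err} is fixed-time stable with UBST $T_c$, and such that the errors at times $t\ge T_c$ are as small as possible for every $N$.
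\end{problem}

\subsection{Preliminaries}

For $t>0$ and $i=0,\dots,n$, define
\begin{equation}\label{eq:E}
E_i(t,N)=\inf_{0<\Delta\le t}\Big\{\frac N{\Delta^i}+\int_{t-\Delta}^t(t-s)^{n-i}L(s)\,ds\Big\}.
\end{equation}
This is the usual balance between noise and bias over a window of length $\Delta$. The standard argument with two indistinguishable signals (cf.\ \cite{LLY17,SH23}) shows that it cannot be beaten.

\begin{proposition}\label{pr:low}
Every estimator of $y_0^{(i)}(t)$ that uses only $y|_{[0,t]}$ has worst-case error at least $E_i(t,N)/(2\,n!)$ over $y_0\in\Y_L$ and $|\eta|\le N$, even if it knows $N$.
\end{proposition}

For $1\le q<\infty$, the left maximal function of $L$ started at time $s$ is
\[
L^*_s(t)=\sup_{s\le u<t}\Big(\frac1{t-u}\int_u^tL^q\Big)^{1/q},\qquad t>s .
\]
We have $L\le L_s^*$ almost everywhere on $(s,\infty)$, with equality if $L$ is nondecreasing. F.~Riesz's maximal inequality \cite{Rie32} states that the set $\{u\in(s,t]:L_s^*(u)>\alpha\}$ has measure at most $\alpha^{-q}\|L\|_{[s,t]}^q$. For $q>1$, integration in $\alpha$ gives Kolmogorov's inequality
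\begin{equation}\label{eq:kol}
\int_IL_s^*\le\frac q{q-1}\,|I|^{1-1/q}\,\|L\|_{[s,t]}\qquad\text{for measurable }I\subset[s,t].
\end{equation}
Replacing $L$ by its maximal function within each window of \eqref{eq:E}, we define
\begin{equation}\label{eq:Eq}
E_{i,q}(t,N)=\inf_{0<\Delta\le t}\Big\{\frac N{\Delta^i}+\int_{t-\Delta}^t(t-s)^{n-i}L_{t-\Delta}^*(s)\,ds\Big\}.
\end{equation}
Thus $E_i\le E_{i,q}$, with equality for nondecreasing $L$.

\section{Main result}\label{sec:main}

Fix $1<q<\infty$ and let $L$ be locally $q$-integrable. Any locally bounded measurable $L$ qualifies, for instance with $q=2$. For $g,r>0$, put
\[
F(t,g)=g^a\,\|L\|_{[t-g,t]},\qquad
\sigma(t,r)=\max\Big\{t-\frac{T_c}2,0\Big\}+\frac{T_c}{8(n+1)}\min\Big\{r,\frac1r\Big\}^{\frac1{n+1}} .
\]
By H\"older's inequality, a signal in $\Y_L$ is within $F(t,g)$ of a polynomial of degree at most $n$ on $[t-g,t]$. Let $\epsilon_0=0$ and $\epsilon_1=\dots=\epsilon_n=\epsilon\in(0,1)$. The correction functions are
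\begin{equation}\label{eq:H}
\mathcal H_j(w,t;T_c)=\lambda_j\,\Theta_j(t,|w|)\sign(w),\qquad j=0,\dots,n,
\end{equation}
where
\begin{equation}\label{eq:Theta}
\Theta_j(t,r)=\max\bigg\{\frac r{\sigma(t,r)^{j+1}},\ \sup_{g>0}\frac{\min\{r,\,F(t-\epsilon_jg,\,g)\}}{g^{j+1}}\bigg\}.
\end{equation}

The idea is as follows. Apart from the delays $\epsilon_jg$, the correction is comparable to $\lambda_jw/h^{j+1}$, where $h$ is the length of the longest window on which the signal must be within $|w|$ of a polynomial. This is a high-gain observer tuned as if the current residual were the noise amplitude (cf.\ \cite{VK08}). Until $T_c/2$, the term with $\sigma$ is homogeneous in the bi-limit, as in \cite{Mor22}, and forces fixed-time convergence. Afterwards it fades, which restores the accuracy under large noise. The delays keep a sudden increase of $L$ from affecting the lower-order estimates sooner than it can affect the signal. The gains $\lambda_j$ separate the time scales of the $n+1$ equations, as in Levant's recursive design \cite{Lev03}.

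\begin{theorem}\label{th:main}
Let $n\ge1$ and $1<q<\infty$. There exist $\lambda_0,\dots,\lambda_n>0$, $\epsilon\in(0,1)$ and $C$, depending only on $n$ and $q$, such that for every $T_c>0$ and every locally $q$-integrable $L$ the differentiator \eqref{eq:diff}, \eqref{eq:H}, \eqref{eq:Theta} has the following properties.
\begin{enumerate}
\item[(i)] For all $y_0\in\Y_L$, all bounded measurable $\eta$ and all $z(0)$, a solution exists, and every solution can be continued to $\R_+$.
\item[(ii)] The origin of \eqref{eq:err} is fixed-time stable with UBST $T_c$.
\item[(iii)] For all $N\ge0$ and $|\eta|\le N$, every solution satisfies
\begin{equation}\label{eq:acc}
|e_i(t)|\le C\,E_{i,q}(t,N)\qquad\text{for all }t\ge T_c,\quad i=0,\dots,n .
\end{equation}
\end{enumerate}
In particular, if $L$ is nondecreasing, then for all $t\ge T_c$, $N\ge0$ and $i$, the error is at most $2\,n!\,C$ times the worst-case error of any causal estimator.
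\end{theorem}

By causality, $N$ in \eqref{eq:acc} may be replaced by $\sup_{[0,t]}|\eta|$. By \eqref{eq:kol}, the right-hand side is at most $C\inf_{0<\Delta\le t}\Delta^{-i}(N+F(t,\Delta))$, so it tends to zero with $N$ for every $L$.

\begin{remark}
The corrections have no singularity at $T_c$. If $L\le\bar L$ on $[0,t]$, then
\[
\Theta_j(t,r)\le\max\Big\{r\,\sigma(0,r)^{-j-1},\ \bar L^{\frac{j+1}{n+1}}r^{\frac{n-j}{n+1}}\Big\},
\]
which is bounded on bounded sets of $r$.
\end{remark}

Formula \eqref{eq:Theta} uses the past values of $L$, although no past measurements. In the setting of \cite{GG23}, there is a closed form that needs only $M$ and the current value $L(t)$.

\begin{proposition}\label{pr:closed}
Let $L$ satisfy \eqref{eq:M}, and take the gains $\lambda_j$ of Theorem~\ref{th:main} for $q=2$. In \eqref{eq:H}, use
\begin{equation}\label{eq:closed}
\Theta_j(t,r)=\frac r{h(t,r)^{j+1}},\qquad
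h(t,r)=\min\Big\{\sigma(t,r),\ \frac1M,\ \Big(\frac r{3L(t)}\Big)^{\frac1{n+1}}\Big\},
\end{equation}
with $1/0=\infty$. Then (i) and (ii) hold, and for all $t\ge T_c$ and $N\ge0$,
\begin{equation}\label{eq:acc2}
|e_i(t)|\le C\Big(L(t)^{\frac i{n+1}}N^{\frac{n+1-i}{n+1}}+NM^i+Nt^{-i}\Big).
\end{equation}
The right-hand side is at most $CE_i(t,N)$ whenever $NM^{n+1}\le L(t)$.
\end{proposition}

\section{Limits on the accuracy under measurement noise}\label{sec:lim}

In view of Proposition~\ref{pr:low}, the ideal solution of Problem~\ref{prob} would satisfy $|e_i|\le CE_i$ for every $L$. No choice of correction functions achieves this. Even the weaker estimate \eqref{eq:acc} with $q=1$ is impossible.

\begin{theorem}\label{th:no}
Let $n\ge1$ and
\[
L(t)=\exp\Big(-\min_{m\in\mathbb N}|t-m^2|\Big),
\]
which satisfies \eqref{eq:M} with $M=1$. There are no $\mathcal H$, $T_c$ and $C$ for which the differentiator \eqref{eq:diff} has property (i) of Theorem~\ref{th:main} and satisfies property (iii) with $q=1$.
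\end{theorem}

The proof takes the residuals with which the differentiator removes an error and uses noise to replay them when the error has the opposite sign. This nearly doubles the error, and it can be repeated on a geometric sequence of time scales.

The obstruction comes from the structure \eqref{eq:diff}, since it disappears if the whole past of $y$ may be stored. Let
\[
W_i(t,N)=\sup\big\{f^{(i)}(t):\ f\in\Y_{2L},\ |f|\le N\text{ on }[0,t]\big\}.
\]

\begin{proposition}\label{pr:mem}
Let $L$ be locally integrable and $t>0$. Then $W_i\le CE_i$, with $C$ depending only on $n$, and the estimator
\[
\inf_{f\in\Y_L}\Big\{f^{(i)}(t)+W_i\big(t,\sup\nolimits_{[0,t]}|y-f|\big)\Big\}
\]
has error at most $W_i(t,N)$ for every $N$. Every causal estimator that is exact at time $t$ on $\Y_L$ has worst-case error at least $W_i(t,N)$.
\end{proposition}

For constant $L$, the existence of such optimal exact differentiators is due to Seeber and Haimovich \cite{SH26}, and the formula is an instance of McShane's extension \cite{McS34}. We include the time-varying version as a point of reference for Theorem~\ref{th:no}.

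\section{Examples and comparisons}\label{sec:ex}

\subsection{Signals with superexponential growth bound}

\begin{example}
Let $n=2$ and $y_0(t)=\sin(\exp(t^2))$. Then $|y_0^{(3)}(t)|\le L(t)=(24t+40t^3)\exp(3t^2)$. Since $\dot y_0$ is not exponentially bounded, no bound on $y_0^{(3)}$ satisfies \eqref{eq:M}, and \cite{GG23,LL18} do not apply. Theorem~\ref{th:main} gives a predefined UBST. As $L$ is nondecreasing, the accuracy on $\Y_L$ is optimal up to a constant.
\end{example}

\subsection{Comparison with differentiators for exponential and constant bounds}

\begin{example}
Let $L(t)=L_0\exp(Mt)$ with $M>0$. The integral in \eqref{eq:E} is comparable to $L(t)\min\{\Delta,1/M\}^{n+1-i}$. Hence, for $i\ge1$ and $t\ge T_c$,
\[
|e_i(t)|\le C\Big(\frac N{t^i}+\min\Big\{L(t)^{\frac i{n+1}}N^{\frac{n+1-i}{n+1}},\ \frac{L(t)}{M^{n+1-i}}\Big\}\Big),
\]
and no causal estimator improves on this by more than a constant factor. The estimate in \cite[Proposition 1]{GG23} concerns small noise and times before the singular gain is switched off, and it contains the $(n+1)$-th power of the gain at the switching time.
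\end{example}

\begin{example}
For constant $L$ we obtain $|e_i(t)|\le C(L^{i/(n+1)}N^{1-i/(n+1)}+Nt^{-i})$ for all $N$ and all $t\ge T_c$. Thus a predefined UBST, obtained with bounded corrections as in \cite{Mor22,Ald22}, is compatible with order-optimal accuracy at all noise amplitudes. The operators of \cite{SH26} have the optimal constant, whereas \eqref{eq:diff} has only $n+1$ states.
\end{example}

Two assertions of \cite[Theorem 2]{GG23} have no counterpart here. We do not prove uniqueness of solutions; our estimates hold for all of them. Nor is $T_c$ the least UBST, since the proof gives convergence by $T_c/2$. In addition, the gains produced by the proof are very conservative, and we have not tested the design numerically.

\section{Conclusion}\label{sec:con}

Predefined-time exact differentiation of any order needs neither a restriction on the growth of $L$ nor a singular gain. For nondecreasing $L$, a differentiator with $n+1$ states is also optimal, up to a constant, at every noise amplitude. For general $L$, the same accuracy is attainable in terms of the $L^q$ maximal function precisely when $q>1$.

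It remains open whether some other finite-dimensional structure attains $CE_i$ for every $L$, and whether \eqref{eq:diff} can be made exact for every merely locally integrable $L$. Moderate gains and a discretization are needed for practical use.

\appendix
\section{Appendix}

\subsection{Preliminaries on time constants}

The convergence proof uses only the following properties of the corrections.

\begin{definition}
A continuous function $h:\R_+\times(0,\infty)\to(0,\infty)$ is a \emph{time constant} for $\Theta_0,\dots,\Theta_n$ if the following hold for all $t\ge s\ge0$, $r>0$ and $u\ge1$.
\begin{enumerate}
\item[(P1)] $h(t,r)\le\sigma(t,r)$, \ $h(t,r)\le h(s,r)+t-s$, \ and $u^{-1/a}\le h(t,ur)/h(t,r)\le u^{1/a}$.
\item[(P2)] $F(t,h(t,r))\le r$.
\item[(P3)] $\Theta_j(t,r)\le\Theta_j(t,ur)\le u^2\,\Theta_j(t,r)$.
\item[(P4)] With $h=h(t,r)$: $\Theta_j(t,r)\le r(2/h)^{j+1}$ for $j<n$, and $\Theta_n(t,r)\le r(2/h)^{n+1}+2L^*_{t-h}(t)$.
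\item[(P5)] $\Theta_j(t,r)\ge r/(2g)^{j+1}$ whenever $\epsilon_jg\le t$ and $h(t-\epsilon_jg,r)\le g$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:tc}
For every $\epsilon\in(0,1)$, the functions \eqref{eq:Theta} have a time constant. Under \eqref{eq:M}, the function $h$ in \eqref{eq:closed} is a time constant for the $\Theta_j$ defined there.
\end{lemma}

\begin{proof}
The function $\sigma$ satisfies (P1), with the exponent $1/(n+1)<1/a$ in place of $1/a$. Consequently $r/\sigma^{j+1}$ satisfies (P3).

Consider \eqref{eq:Theta}. The function $F$ is continuous, and $F(t,g)/g^a$ is nondecreasing in $g$. Let $h_L(t,r)$ be the unique $g$ with $F(t,g)=r$, or $\infty$ if $F(t,\cdot)\equiv0$. The conditions $g<h_L$ and $g>h_L$ are equivalent to $F(t,g)<r$ and $F(t,g)>r$, so $h_L$ is continuous with values in $(0,\infty]$. Set $h=\min\{\sigma,h_L\}$. Then (P2) is clear, and (P1) follows from
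\[
F(t,g+t-s)\ge F(s,g),\qquad F(t,u^{1/a}g)\ge uF(t,g).
\]
Property (P3) follows from $\min\{r,F\}\le\min\{ur,F\}\le u\min\{r,F\}$.

For (P4), the term with $\sigma$ and the terms with $g\ge h/2$ are at most $r(2/h)^{j+1}$. A term with $g<h/2$ is at most $g^{a-j-1}\|L\|_{[t-2g,t]}$. If $j<n$, the exponent is positive, and (P2) bounds this by $r/h^{j+1}$. If $j=n$, it is at most $2L^*_{t-h}(t)$.

For (P5), put $t'=t-\epsilon_jg$. If $h_L(t',r)\le g$, then $F(t',g)\ge r$, so $\Theta_j(t,r)\ge r/g^{j+1}$. Otherwise $\sigma(t',r)\le g$, and then $\sigma(t,r)\le2g$.

Now consider \eqref{eq:closed}. The minimum of the last two entries of $h$ has time derivative at most $1/(n+1)$ almost everywhere, by \eqref{eq:M}. So (P1) holds with exponent $1/(n+1)$, and (P3) follows. Since $h\le1/M$, we have $L\le3L(t)$ on $[t-h,t]$, which gives (P2). Property (P4) is trivial. In (P5), $h(t,r)\le g+\epsilon_jg\le2g$.
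\end{proof}

By (P3), (P4) and \eqref{eq:kol}, for almost every $t$ the function $\mathcal H$ is finite and is continuous in $w\ne0$. On bounded sets of $w$ it has a locally integrable majorant. Hence Filippov solutions exist and can be continued as long as they are bounded \cite[\S7]{Fil88}. With $w=e_0-\eta$, they satisfy
\begin{equation}\label{eq:v}
\dot e=\mathcal Ue-v-\mathcal By_0^{(n+1)}
\end{equation}
almost everywhere, where $v=\mathcal H(w,t;T_c)$ if $w\ne0$. If $w=0$, then $|v_j|\le\lambda_j\Theta_j(t,0^+)$, and this bound is zero for $j<n$ by (P1) and (P4).

\subsection{Auxiliary results on convergence}

\begin{lemma}\label{le:step}
There exist $\lambda_0,\dots,\lambda_n$, $R_0,\dots,R_n\ge1$ and $\epsilon,\nu\in(0,1)$, depending only on $n$ and $q$, with the following property. Let $h$ be a time constant for the $\Theta_j$. Put $\lambda_{-1}=1$ and
\[
S(t,r)=\big\{e:\ |e_j|\le\lambda_{j-1}R_j\,r/h(t,r)^j,\ j=0,\dots,n\big\}.
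\]
Suppose that $N\le\nu r$ and $e(t_0)\in S(t_0,r)$. Let $h_0=h(t_0,r)$, and let $t_1$ be the first time after $t_0$ at which $t=t_0+h_0/2$ or $h(t,r)=h_0/2$. Then the solution continues to $t_1$, it satisfies $|e_j(t)|\le Cr/h(t,r)^j$ on $[t_0,t_1]$, and $e(t_1)\in S(t_1,r)$. If $t_1=t_0+h_0/2$, then also $e(t_1)\in S(t_1,r/2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} On $[t_0,t_1]$ we have $h_0/2\le h(t,r)\le3h_0/2$ and $t-h(t,r)\ge t_0-h_0$. Since $t_1-t_0\le h(t_1,r)$, property (P2) at $t_1$ and at $t_0$ gives
\begin{equation}\label{eq:mass}
\|L\|_{[t_0,t_1]}\le2^arh_0^{-a},\qquad\|L\|_{[t_0-h_0,t_1]}\le(1+2^a)rh_0^{-a}.
\end{equation}
Write $\lambda_j=k_0k_1\cdots k_j$ with all $k_j\ge1$, and set
\[
\tau=\frac{t-t_0}{h_0},\qquad x_j=\frac{h_0^je_j}{\lambda_{j-1}r},\qquad\xi=\frac wr,\qquad\psi_j=\frac{h_0^{j+1}v_j}{\lambda_jr}.
\]
Then $\tau\le1/2$, $|x_j(0)|\le R_j$ and $|\xi-x_0|\le\nu$. With primes for derivatives in $\tau$, equation \eqref{eq:v} becomes
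\begin{equation}\label{eq:x}
x_j'=k_j(x_{j+1}-\psi_j)\quad(j<n),\qquad x_n'=-k_n\psi_n+\zeta,\qquad\int|\zeta|\,d\tau\le\frac{2^a}{k_{n-1}}.
\end{equation}
The last bound follows from H\"older's inequality and \eqref{eq:mass}.

\emph{Step 2: bounds on the corrections.} Let $\gamma=1-n/a\in(0,1)$ and $u=|\xi|>0$. Each $\psi_j$ has the sign of $\xi$. By (P1) and (P4),
\[
|\psi_j|\le4^n\max\{u^\gamma,u^2\}\qquad(j<n).
\]
Suppose that $u\ge1$ and $\tau\ge2\epsilon_ju$, and take $g=2u^{1/a}h_0$. Then $t-\epsilon_jg\in[t_0,t_1]$, so $h(t-\epsilon_jg,ur)\le g$ by (P1). Thus (P5) gives $|\psi_j|\ge4^{-j-1}u^{1-(j+1)/a}$. Combining this with (P3) and the same bound on $\Theta_j(t,r)$, we find for $\tau\ge2\epsilon_j\max\{1,u\}$ that
\begin{equation}\label{eq:lower}
|\psi_j|\ge4^{-n}\min\{u^\gamma,u^2\}\quad(j<n),\qquad|\psi_n|\ge4^{-n-1}\min\{u,1\}^2.
\end{equation}

Fix an increasing bijection $\beta$ of $\R_+$ such that $\beta(u)\le4^{-n}\min\{u^\gamma,u^2\}$ and $\beta^{-1}(u)\ge4^n\max\{u^\gamma,u^2\}$. Define $\Psi(u)=\beta^{-1}(u)$ for $u\ge0$ and $\Psi(u)=-\beta(-u)$ for $u<0$. This is an increasing homeomorphism of $\R$ with $\Psi(0)=0$, $\Psi(u)\ge u$ and $\Psi^{-1}(u)=-\Psi(-u)$. For $j<n$ we always have $|\psi_j|\le\Psi(|\xi|)$, and
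\begin{equation}\label{eq:env}
\Psi^{-1}(\xi)\le\psi_j\le\Psi(\xi)\qquad\text{if }\tau\ge2\epsilon_j\max\{1,|\xi|\}.
\end{equation}
Let $\Psi_j$ and $\Phi_j$ be the $(2^j-1)$-fold and $2^j$-fold iterates of $\Psi$. Thus $\Psi_0$ is the identity, $\Phi_j=\Psi_j\circ\Psi$ and $\Psi_{j+1}=\Psi_j\circ\Phi_j$. Put
\[
R_n=1,\qquad R_j=\Phi_j(R_{j+1}+2)+1\quad(j<n).
\]
As long as $|\xi|\le R_0+2$, properties (P3) and (P4) give
\[
|\psi_n|\le(R_0+2)^2\big(4^{n+1}+2h_0^{n+1}L^*_{t_0-h_0}(t)/r\big).
\]
By \eqref{eq:kol} and \eqref{eq:mass}, there is a constant $K=K(n,q)$ such that
\begin{equation}\label{eq:ui}
\int_I|\psi_n|\,d\tau\le K|I|^{1-1/q}
\end{equation}
on every $\tau$-interval $I$ where $|\xi|\le R_0+2$.

\emph{Step 3: choice of constants.} Put $\mu_0=3^{-n}/2$, $\mu_{j+1}=\frac12\Phi_j^{-1}(\mu_j/2)$ and $\delta_n=\mu_n/4$. For $j=n-1,\dots,0$, choose $\delta_j\in(0,\mu_j/2]$ so small that
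\begin{equation}\label{eq:delta}
\Phi_j\big(b+\tfrac23\delta_{j+1}\big)+2\delta_j\le\Phi_j(b+\delta_{j+1})\qquad\text{for }|b|\le R_{j+1}+1.
\end{equation}
Let $c=4^{-n-1}\big(\Psi_n^{-1}(\mu_n/4)\big)^2$ and $k_n=12/c$. Choose $\theta_n\in(0,1/4]$ with $k_nK\theta_n^{1-1/q}\le\delta_n/6$. Then, for $j=n-1,\dots,0$ in turn, choose $k_j$ with
\begin{equation}\label{eq:k}
k_j\ge6\cdot2^a/\delta_n,\qquad k_j\delta_{j+1}\theta_{j+1}>12(R_j+1),
\end{equation}
and, if $j\ge1$, choose $\theta_j\in(0,\theta_{j+1}/2]$ with $k_j\theta_j\big(R_{j+1}+1+\Psi(R_0+2)\big)\le\delta_j/3$. Finally, set $\theta_0=0$, $\nu=\delta_0$ and $\epsilon=\theta_1/(2R_0+4)$.

In Steps 4 and 5 we work on an initial interval $[0,\bar\tau]$ on which the solution exists and $|x_j|\le R_j+1$ for all $j$. There $|\xi|\le R_0+2$, so \eqref{eq:lower} and \eqref{eq:env} hold for $\tau\ge\theta_j$. Also $\int|\zeta|\le\delta_n/6$. By \eqref{eq:x} and \eqref{eq:ui},
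\begin{equation}\label{eq:slow}
\text{for $j\ge1$, $x_j$ varies by at most $\delta_j/3$ on any interval of length at most $\theta_j$.}
\end{equation}

\emph{Step 4: the residual tracks each $x_j$.} We show by induction that, for both signs,
\begin{equation}\label{eq:T}
\pm\xi\le\Psi_j(\pm x_j+\delta_j)\qquad\text{for }\tau\ge\theta_j.
\end{equation}
For $j=0$ this is $|\xi-x_0|\le\nu$. Assume it for some $j<n$. The lower sign gives $\xi\ge\Psi_j^{-1}(x_j-\delta_j)$. Hence, by \eqref{eq:env}, for every real $b$ and almost all $\tau\ge\theta_j$,
\begin{equation}\label{eq:push}
x_j>\Phi_j(b)+\delta_j\quad\Longrightarrow\quad\psi_j>b .
\end{equation}
Fix $\tau\ge\theta_{j+1}$ and take $b=x_{j+1}(\tau)+\frac23\delta_{j+1}$. On the window $[\tau-\theta_{j+1}/2,\tau]$, which lies after $\theta_j$, we have $x_{j+1}\le b-\delta_{j+1}/3$ by \eqref{eq:slow}. So $x_j'\le-k_j\delta_{j+1}/3$ there whenever $x_j>\Phi_j(b)+\delta_j$. By \eqref{eq:k} and $|x_j|\le R_j+1$, this cannot last for the whole window. Once $x_j\le\Phi_j(b)+\delta_j$, it stays so on the window. The same argument applies to $-x$, and therefore
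\begin{equation}\label{eq:track}
\pm x_j\le\Phi_j\big(\pm x_{j+1}+\tfrac23\delta_{j+1}\big)+\delta_j\qquad\text{for }\tau\ge\theta_{j+1}.
\end{equation}
Substituting into \eqref{eq:T} and using \eqref{eq:delta} gives \eqref{eq:T} for $j+1$.

\emph{Step 5: invariance.} Let $j<n$ and $\tau\ge\theta_j$. By \eqref{eq:push} with $b=R_{j+1}+2$ and its mirror image, $|x_j|$ decreases whenever $|x_j|>R_j$. With \eqref{eq:slow} on $[0,\theta_j]$, we obtain $|x_0|\le R_0$ and $|x_j|\le R_j+\delta_j/3$.

If $\tau\ge\theta_n$ and $|x_n|>\mu_n/2$, then \eqref{eq:T} gives $\xi\sign(x_n)\ge\Psi_n^{-1}(\mu_n/4)$. By \eqref{eq:lower}, $\psi_n\sign(x_n)\ge c$, so
\begin{equation}\label{eq:xn}
|x_n|'\le-12+|\zeta| .
\end{equation}
Hence $|x_n|\le R_n+\delta_n/2$.

All these bounds are strictly below $R_j+1$. By continuity, the solution continues to $t_1$ and they hold throughout. This proves $|e_j|\le Cr/h(t,r)^j$. If $h(t_1,r)=h_0/2$, then $e(t_1)\in S(t_1,r)$, because $|x_0|\le R_0$ and $2^{-j}(R_j+1)\le R_j$ for $j\ge1$.

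\emph{Step 6: contraction.} Suppose that $t_1=t_0+h_0/2$. The interval $[\theta_n,1/2]$ has length at least $1/4$, and $|x_n|\le2$. By \eqref{eq:xn}, $|x_n|\le\mu_n/2$ at some point of it, and then $|x_n(1/2)|\le\mu_n/2+\delta_n/6\le\mu_n$. By \eqref{eq:track} and descending induction,
\[
|x_j(1/2)|\le\Phi_j(2\mu_{j+1})+\delta_j\le\mu_j\le3^{-n}/2\qquad(j<n).
\]
By (P1), both $h(t_1,r)$ and $h(t_1,r/2)$ are at most $3h_0$. Thus $e(t_1)$ belongs to both $S(t_1,r)$ and $S(t_1,r/2)$.
\end{proof}

\begin{lemma}\label{le:glob}
Take the constants of Lemma~\ref{le:step}, and let $h$ be a time constant for the $\Theta_j$. Then (i) and (ii) of Theorem~\ref{th:main} hold, and every solution satisfies
\begin{equation}\label{eq:box}
|e_j(t)|\le Cr/h(t,r)^j\qquad\text{for all }t\ge T_c/2\text{ and all }r>0\text{ with }r\ge N.
\end{equation}
\end{lemma}

\begin{proof}
Let $N\le\nu r$ and $e(t_0)\in S(t_0,r)$, and apply Lemma~\ref{le:step} repeatedly at the level $r$. Call a step \emph{full} if its length is half the value of $h$ at its start. Every other step halves $h$. The steps up to and including the first full one have lengths at most $h_0/2,h_0/4,\dots$, so they lie in $[t_0,t_0+h_0]$. As $h(\cdot,r)$ is bounded away from zero there, a full step does occur. The lengths of full steps are bounded below on compact time intervals, so the steps exhaust $[t_0,\infty)$. Therefore:
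\begin{enumerate}
\item[(a)] $e(t')\in S(t',r/2)$ for some $t'\in(t_0,t_0+\sigma(t_0,r)]$;
\item[(b)] the solution continues for all $t\ge t_0$ and satisfies $|e_j(t)|\le Cr/h(t,r)^j$.
\end{enumerate}
Since $r/h(0,r)^j\ge r/\sigma(0,r)^j\to\infty$ as $r\to\infty$, we have $e(0)\in S(0,2^m)$ for all large $m$. By (b), this proves (i). Now use (a) to descend through the levels $2^m\ge N/\nu$. For $t\le T_c/2$ we have $\sigma(t,r)=\sigma(0,r)$, and
\[
\sum_{m\in\mathbb Z}\sigma(0,2^m)\le\frac{T_c}{8(n+1)}\cdot\frac2{1-2^{-1/(n+1)}}\le\frac{T_c}2 .
\]
So each of these levels is reached by time $T_c/2$, and (b) holds for it from then on. Given $r\ge N$ with $r>0$, use the dyadic level in $[r/\nu,2r/\nu)$ and (P1) to obtain \eqref{eq:box}.

Let $N=0$. For $r\le1$, (P1) gives $r/h(t,r)^j\le r^\gamma/h(t,1)^j$. Letting $r\to0$ in \eqref{eq:box} shows that $e(t)=0$ for $t\ge T_c/2$. The same inequality and (b) give Lyapunov stability, because $S(0,r)$ is a neighborhood of the origin and $h(\cdot,1)$ is bounded below on $[0,T_c/2]$.
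\end{proof}

\subsection{Proofs of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{le:tc} and~\ref{le:glob} give (i) and (ii). They also give $|e_0|\le CN$ on $[T_c/2,\infty)$, which is \eqref{eq:acc} for $i=0$. It remains to treat $i\ge1$ and $N>0$.

Fix $t\ge T_c$ and $0<\Delta\le t$. Put $d=\Delta/4$ and $L^*=L^*_{t-\Delta}$. For $s\in[t-d,t]$ we have $s-T_c/2\ge t/4\ge d$. Hence $|w(s)|\le\rho:=CN$ and $\sigma(s,\rho)\ge d$. By (P3), $|v_j(s)|\le\lambda_j\Theta_j(s,\rho)$.

In $\Theta_j(s,\rho)$, the term with $\sigma$ and the terms with $g\ge d$ are at most $\rho/d^{j+1}$. Let $g<d$ and $u\in[s-\epsilon_jg,s]$. The interval $[s-\epsilon_jg-g,u]$ lies in $[t-\Delta,t]$ and has length at most $2g$, so
\begin{equation}\label{eq:Fstar}
F(s-\epsilon_jg,g)\le2g^{n+1}L^*(u).
\end{equation}
Taking $u=s$ gives
\begin{equation}\label{eq:v1}
|v_j(s)|\le C\big(Nd^{-j-1}+d^{n-j}L^*(s)\big),\qquad0\le j\le n.
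\end{equation}
For $1\le j<n$ we may instead integrate \eqref{eq:Fstar} against $(s-u)^{n-j-1}$ over $[s-\epsilon g,s]$. The weight has integral $(\epsilon g)^{n-j}/(n-j)$, so
\begin{equation}\label{eq:v2}
|v_j(s)|\le C\Big(Nd^{-j-1}+\int_{t-\Delta}^s(s-u)^{n-j-1}L^*(u)\,du\Big),\qquad1\le j<n.
\end{equation}

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For $j=-1,\dots,n$, let
\[
\varphi_j(s)=\Big(-\frac{\mathrm d}{\mathrm ds}\Big)^{n-j}\Big[\frac{(t-s)^{n-i}}{(n-i)!}\,\chi\Big(\frac{t-s}d\Big)\Big].
\]
Then $\dot\varphi_j=-\varphi_{j-1}$ and $\varphi_j(t-d)=0$. Also $\varphi_i(t)=1$, and $\varphi_j(t)=0$ for $j\ne i$. Differentiating $\sum_{j=0}^n\varphi_je_j$ along \eqref{eq:v} yields
\begin{equation}\label{eq:id}
e_i(t)=-\int_{t-d}^t\Big(\varphi_{-1}e_0+\sum_{j=0}^n\varphi_jv_j+\varphi_ny_0^{(n+1)}\Big)\,ds .
\end{equation}
We have $|\varphi_j(s)|\le C(t-s)^{j-i}$ on $[t-d,t)$. For $j<i$, the function $\varphi_j$ vanishes unless $d/2\le t-s\le d$.

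In \eqref{eq:id}, use $|e_0|\le CN$ and $|y_0^{(n+1)}|\le L^*$. Use \eqref{eq:v1} for $j<i$ and for $j=n$. For $i\le j<n$, use \eqref{eq:v2}, Fubini's theorem and
\[
\int_u^t(t-s)^{j-i}(s-u)^{n-j-1}\,ds\le(t-u)^{n-i}.
\]
Each term is then at most $C\big(N\Delta^{-i}+\int_{t-\Delta}^t(t-s)^{n-i}L^*(s)\,ds\big)$. The infimum over $\Delta$ gives \eqref{eq:acc}. The last assertion follows from Proposition~\ref{pr:low}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:closed}]
Apply Lemmas~\ref{le:tc} and~\ref{le:glob}. For $N>0$, take $r=N$ in \eqref{eq:box}. Since $\sigma\ge t/2$ for $t\ge T_c$, this gives \eqref{eq:acc2}.

Now let $NM^{n+1}\le L(t)$ and put $P=L(t)^{i/(n+1)}N^{1-i/(n+1)}$. Then $NM^i\le P$, and clearly $Nt^{-i}\le E_i$. By \eqref{eq:M}, the expression minimized in \eqref{eq:E} is at least
\[
N\Delta^{-i}+\frac{L(t)}{3(n+1)}\min\{\Delta,1/M\}^{n+1-i}.
\]
For $\Delta\le1/M$ this is at least $P/C$ by the weighted arithmetic--geometric mean inequality. For $\Delta>1/M$ the second term alone is at least $P/C$.
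\end{proof}

\subsection{Proof of Theorem~\ref{th:no}}

Suppose that $\mathcal H$, $T_c$ and $C\ge1$ exist. For a function $p$, write $Jp=[p,\dot p,\dots,p^{(n)}]^T$. We use two properties of \eqref{eq:diff}.
\begin{itemize}
\item If $z$ is a solution for the input $y$ and $p$ is a polynomial of degree at most $n$, then $z+Jp$ is a solution for the input $y+p$, because the residual $z_0-y$ is unchanged.
\item Solutions on adjacent intervals that agree at the common endpoint can be concatenated.
\end{itemize}

Choose $K\ge16n$ such that $C\big(2^{n+1}K^{-n}+2\tau\exp(-\tau/2)\big)\le1/8$ for all $\tau\ge K$, and put $\tau_k=K^k$. Choose $\bar k$ such that
\begin{equation}\label{eq:kbar}
\tfrac23(7/4)^{\bar k}>4C(2+4\bar k\log K).
\end{equation}
Then choose $m$ with $m^2\ge T_c$ and $(m-1)^n\ge8C\tau_{\bar k}^n$, and let $t_*=m^2$. For $|t-t_*|\le m-1$ we have $L(t)=\exp(-|t-t_*|)$. This range contains $t_*+\tau_k$ for all $k\le\bar k$.

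\emph{Claim.} For $k=0,\dots,\bar k$, there are inputs $y^\pm$ and solutions $z^\pm$ on $[0,t_*+\tau_k]$ such that $D=(z^+-z^-)(t_*+\tau_k)$ and $A_k=D_n$ satisfy
\[
A_k\ge\tfrac23(7/4)^k,\qquad|D_i|\le2A_k\tau_k^{n-i},\qquad|y^\pm|\le2A_k\tau_k^n .
\]

For $k=0$, let $f\in\Y_L$ vanish on $[0,t_*]$ and have $f^{(n+1)}=1/3$ on $[t_*,t_*+1]$. Take $y^\pm=\pm f$, regarded as noise-free signals. By (iii) with $N=0$, we have $D=2Jf(t_*+1)$. The claim holds with $A_0=2/3$.

Assume the claim for some $k<\bar k$, and write $\tau=\tau_{k+1}$. Extend $y^\pm$ by zero, and continue $z^\pm$ to solutions $\hat z^\pm$. Regard these inputs as noise of amplitude $2A_k\tau_k^n$ added to the signal $y_0=0$. Apply (iii) at time $t_*+\tau$ with $\Delta=\tau/2$. On this window $L\le\exp(-\tau/2)$. Since $A_k\ge1/2$,
\begin{equation}\label{eq:small}
|\hat z_i^\pm(t_*+\tau)|\le C\big(2A_k\tau_k^n(2/\tau)^i+\tau^{n-i+1}\exp(-\tau/2)\big)\le\tfrac18A_k\tau^{n-i}.
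\end{equation}
Let $p$ be the polynomial of degree at most $n$ with $Jp(t_*+\tau_k)=D$. Then $p^{(n)}=A_k$, and on $[t_*+\tau_k,t_*+\tau]$,
\begin{equation}\label{eq:p}
|p^{(i)}|\le\sum_{j=i}^n|D_j|\tau^{j-i}\le(1+2n/K)A_k\tau^{n-i}\le\tfrac98A_k\tau^{n-i}.
\end{equation}
On that interval, continue $(y^+,z^+)$ by $(p,\hat z^-+Jp)$, and continue $(y^-,z^-)$ by $(-p,\hat z^+-Jp)$. The states agree at $t_*+\tau_k$, so these are solutions. Their difference at $t_*+\tau$ is $2Jp+\hat z^--\hat z^+$. By \eqref{eq:small} and \eqref{eq:p}, its last component satisfies $A_{k+1}\ge\frac74A_k$, and its $i$-th component has modulus at most $\frac52A_k\tau^{n-i}\le2A_{k+1}\tau^{n-i}$. The bound on the inputs follows from \eqref{eq:p} with $i=0$. This proves the claim.

Take $k=\bar k$, and regard $y^\pm$ once more as noise added to $y_0=0$. Apply (iii) with $i=n$ and the window $[t_*-m+1,t_*+\tau_k]$. Let $L^*$ be the maximal function of this window, with $q=1$. Before $t_*$, the function $L$ is increasing, so $L^*$ has integral at most $1$ there. For $x>0$ we have $L^*(t_*+x)\le\min\{1,4/x\}$. Indeed, $L$ has integral at most $2$ on the window, so its means over intervals longer than $x/2$ are at most $4/x$. Its means over shorter intervals ending at $t_*+x$ are at most $\exp(-x/2)\le4/x$. Hence $\int L^*\le2+4k\log K$, and
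\[
A_k\le2C\Big(\frac{2A_k\tau_k^n}{(m-1)^n}+2+4k\log K\Big)\le\frac{A_k}2+2C(2+4k\log K).
\]
This contradicts \eqref{eq:kbar}.\qed

\subsection{Proofs of Propositions~\ref{pr:low} and~\ref{pr:mem}}

\begin{proof}[Proof of Proposition~\ref{pr:low}]
If $f\in\Y_L$ and $|f|\le N$ on $[0,t]$, then the zero measurement on $[0,t]$ is consistent with both $y_0=f$ and $y_0=-f$. The worst-case error is thus at least $|f^{(i)}(t)|$. We may assume $N>0$. The function $G(\Delta)=\Delta^i\int_{t-\Delta}^t(t-s)^{n-i}L(s)\,ds$ is continuous and vanishes at zero.

If $G(\Delta)=N$ for some $\Delta\le t$, let $f$ vanish before $t-\Delta$ and satisfy $f^{(n+1)}=L$ afterwards. Then $0\le f\le N$ on $[0,t]$, and $f^{(i)}(t)=N\Delta^{-i}/(n-i)!\ge E_i/(2\,n!)$. Otherwise $G(t)<N$, so $E_i\le2Nt^{-i}$, and we take $f(s)=N(s/t)^i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mem}]
Apply the identity \eqref{eq:id} with $d=\Delta$, $v=0$, $e=Jf$ and $-f^{(n+1)}$ in place of $y_0^{(n+1)}$. This gives $W_i\le CE_i$. Since $\Y_{2L}$ is convex, $W_i(t,\cdot)$ is concave. It is also nondecreasing and vanishes at zero, so it is subadditive.

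Choosing $f=y_0$ shows that the estimate is at most $y_0^{(i)}(t)+W_i(t,N)$. Conversely, let $f\in\Y_L$ and $N_f=\sup_{[0,t]}|y-f|$. Then $y_0-f\in\Y_{2L}$ is bounded by $N+N_f$ on $[0,t]$, so
\[
y_0^{(i)}(t)-f^{(i)}(t)\le W_i(t,N)+W_i(t,N_f).
\]
Hence the estimate is at least $y_0^{(i)}(t)-W_i(t,N)$.

Finally, let $f\in\Y_{2L}$ with $|f|\le N$ on $[0,t]$. An exact estimator with input $f/2$ returns $f^{(i)}(t)/2$. On $[0,t]$, the same input arises from $y_0=-f/2$ and $\eta=f$, and then the error is $|f^{(i)}(t)|$.
\end{proof}

\end{document}
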